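\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}

\title{A short proof of the tight general bound for 0--1 matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a zero-one matrix $A$, let $\ex(n,A)$ be the largest number of $1$-entries in an $n\times n$ zero-one matrix that avoids the pattern $A$. Confirming a conjecture of Methuku and Tomon, Janzer, Janzer, Magnan and Methuku showed that $\ex(n,A)\leq n^{2-1/t+o(1)}$ whenever no row of $A$ has more than $t$ $1$-entries. We give a short deterministic proof. For every $t$-set of columns we mark its last occurrence in each of a small number of fixed sets of rows. By Ramsey's theorem, a constant proportion of the $t$-sets in every long row are marked, and counting the marks gives the bound.

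A variant of the argument recovers their bound $O(n^{2-1/t})$ for column-$t$-partite matrices with $t\geq 2$.
\end{abstract}

\section{Introduction}

The Tur\'an problem asks for $\ex(n,H)$, the largest size of an $n$-vertex graph with no copy of a fixed graph $H$. The answer is known asymptotically when $H$ is not bipartite, but for most bipartite graphs even the exponent is open. K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} proved that $\ex(n,K_{t,q})=O(n^{2-1/t})$ by counting pairs that consist of a vertex and a $t$-set of its neighbours. F\"uredi~\cite{Fur} extended their bound to a much larger family of graphs, and Alon, Krivelevich and Sudakov~\cite{AKS} reproved the extension by dependent random choice.

\begin{theorem}[F\"uredi~\cite{Fur}, Alon--Krivelevich--Sudakov~\cite{AKS}]\label{thm:unordered}
If all vertices in one class of a bipartite graph $H$ have degree at most $t$, then $\ex(n,H)=O(n^{2-1/t})$.
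\end{theorem}

The exponent is attained by $K_{t,q}$ for large $q$, see~\cite{KRS}. In this note we show that the ordered counterpart of Theorem~\ref{thm:unordered} needs little more than Ramsey's theorem and the K\H{o}v\'ari--S\'os--Tur\'an count.

\subsection{Zero-one matrices}

A zero-one matrix $M$ \emph{contains} an $a\times b$ zero-one matrix $A$ if it has rows $x_1<\dots<x_a$ and columns $c_1<\dots<c_b$ such that $M(x_u,c_v)=1$ whenever $A(u,v)=1$. Otherwise $M$ \emph{avoids} $A$. We write $w(M)$ for the number of $1$-entries of $M$, and $\ex(n,A)$ for the maximum of $w(M)$ over all $n\times n$ matrices $M$ avoiding $A$.

Much of the work on this function since the paper of F\"uredi and Hajnal~\cite{FH} concerns \emph{acyclic} matrices, that is, bipartite adjacency matrices of forests. For example, Marcus and Tardos~\cite{MarT} proved a linear bound for permutation matrices, and Gishboliner and Li~\cite{GL} recently obtained $\ex(n,A)\leq n^{1+o(1)}$ for every acyclic $A$.

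For matrices with cycles, Methuku and Tomon~\cite{MT} looked for an analogue of Theorem~\ref{thm:unordered}. Call $A$ \emph{column-$t$-partite} if its columns split into $t$ intervals so that no row has two $1$-entries in the same interval. They proved $\ex(n,A)\leq n^{2-1/t+1/t^2+o(1)}$ for such matrices, and conjectured the following statement, which was established by B.~Janzer, O.~Janzer, Magnan and Methuku.

\begin{theorem}[Janzer--Janzer--Magnan--Methuku~\cite{JJMM}]\label{thm:main}
If $t\geq 1$ and no row of the zero-one matrix $A$ has more than $t$ $1$-entries, then $\ex(n,A)\leq n^{2-1/t+o(1)}$.
\end{theorem}

All-one matrices with $t$ columns and many rows show that the exponent is best possible. Our purpose is to give a simpler proof of Theorem~\ref{thm:main} than the one in~\cite{JJMM}, which is the only earlier proof we know of. The only result it quotes is Ramsey's theorem. We also obtain a short proof of the second result of that paper.

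\begin{theorem}[Janzer--Janzer--Magnan--Methuku~\cite{JJMM}]\label{thm:partite}
If $t\geq 2$ and $A$ is column-$t$-partite, then $\ex(n,A)=O(n^{2-1/t})$.
\end{theorem}

\subsection{Ordered graphs}

For a graph $H$ with linearly ordered vertices, $\ex_<(n,H)$ denotes the largest size of an ordered $n$-vertex graph with no order-preserving copy of $H$. Suppose that $H$ is \emph{ordered bipartite}, meaning that its vertices split into two independent intervals, and let $A_H$ be its bipartite adjacency matrix. Pach and Tardos~\cite{PT} proved that $\ex_<(n,H)=O(\ex(n,A_H)\log n)$. As observed in~\cite{JJMM}, Theorem~\ref{thm:main} therefore gives $\ex_<(n,H)\leq n^{2-1/t+o(1)}$ when all degrees in one of the two intervals are at most $t$.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:outline} explains the idea and its relation to earlier work. Section~\ref{sec:proofs}, which can be read independently of it, contains the full proofs of Theorems~\ref{thm:main} and~\ref{thm:partite}.

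\subsection{Proof outline}\label{sec:outline}

We begin with the argument of~\cite{JJMM}. There the rows are cut into $k$ blocks, each block is cut into $k$ smaller ones, and so on, and one follows the nested blocks containing a random row $r$. A $t$-set of columns with $1$-entries in row $r$ is called good if its common neighbourhood shrinks at many of these steps. The main task is to show that almost all $t$-sets are good. Those with a small common neighbourhood are handled by dependent random choice, and the others by conditioning and an inductive lemma on the leaves of a rooted tree. One then passes to a set of columns spanning only good $t$-sets, sorts the steps according to whether the lost rows lie above or below $r$, and applies Ramsey's theorem.

We avoid that task by specifying the exceptional $t$-sets in advance, in such a way that there are few of them by definition. This removes the random row, the distinction between small and large common neighbourhoods, and the tree lemma. Since we only ever look downwards, the distinction between above and below disappears too.

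To illustrate, let $t=2$, let $A$ be a $10\times 10$ matrix, and let $M$ be an $n\times n$ matrix avoiding $A$. Write the row numbers with $100$ digits in base $k\approx n^{1/100}$. By prescribing at most nine of the digits we obtain a \emph{class} of rows, and there are $O(n^{0.09})$ classes. In each class, mark the last occurrence of each pair of columns. This produces $O(n^{2.09})$ marks.

Now fix a row $r$ and a pair of columns that occurs in it. For each later occurrence of the pair, note the first position at which its row number differs from $r$. If at most nine positions arise, then prescribing the digits of $r$ at these positions excludes all later occurrences, so the pair is marked in $r$. On the other hand, if the same ten positions arise for all pairs from some ten columns, then we can embed one row of $A$ for each position. By Ramsey's theorem, a row with $d$ $1$-entries must thus carry $\Omega(d^2)$ marks once $d$ is large. The Cauchy--Schwarz inequality now gives $w(M)=O(n^{1.545})$.

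The digit expansion, the use of Ramsey's theorem to align the positions, and the embedding of one row per position are all due to~\cite{JJMM}. What is new here is the marking of last occurrences in classes. Discarding last $1$-entries is itself a familiar device in this area (see~\cite{FH}), and Gishboliner and Li~\cite[Section~4]{GL} use a related count, in which a vertex is recovered from a few of its digits and some side information. The final averaging step is the standard one of Katona, Nemetz and Simonovits~\cite{KNS}.

\section{Proofs of the results}\label{sec:proofs}

We use Ramsey's theorem in the following form.

\begin{theorem}[Ramsey~\cite{Ram}]\label{thm:ramsey}
For all positive integers $q$ and $b\geq t$ there is an integer $N=R_t(b;q)\geq b$ such that, however the $t$-subsets of an $N$-set are coloured with $q$ colours, some $b$-subset has all its $t$-subsets of the same colour.
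\end{theorem}

Both proofs use the following notation. Let $M$ be an $n\times n$ zero-one matrix with $n\geq 2$, and number its rows $0,\dots,n-1$. Let $C_r$ be the set of columns in which row $r$ has a $1$-entry, and put $d_r=|C_r|$. A set $e$ of columns \emph{occurs} in row $r$ if $e\subseteq C_r$. Given a positive integer $s$, put $k=\lceil n^{1/s}\rceil\leq 2n^{1/s}$, and let $\sigma_1(r),\dots,\sigma_s(r)$ be the base-$k$ digits of $r$, starting with the most significant one.

Theorem~\ref{thm:main} is equivalent to the next statement.

\begin{theorem}\label{thm:eps}
If $t\geq 1$ and no row of the zero-one matrix $A$ has more than $t$ $1$-entries, then $\ex(n,A)=O(n^{2-1/t+\eps})$ for every fixed $\eps>0$.
\end{theorem}

\begin{proof}
Let $A$ be of size $a\times b$. By appending zero columns we can ensure that $b\geq t$. Put $s=\lceil a/\eps\rceil$ and $N=R_t(b;2^s)$, and suppose that $M$ avoids $A$.

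A \emph{class} is the set of all rows with prescribed digits at a prescribed set of fewer than $a$ positions. There are at most $2^sk^a$ classes. For each class and each $t$-set $e$ of columns, \emph{mark} $e$ in the last row of the class in which it occurs, if there is such a row. Writing $h_r$ for the number of $t$-sets marked in row $r$, we have
\begin{equation}\label{eq:marks}
\sum_r h_r\leq 2^sk^an^t.
\end{equation}

\begin{claim}\label{claim}
For each row $r$, every $N$-subset of $C_r$ contains a $t$-set that is marked in $r$.
\end{claim}

\begin{proof}
For a row $x>r$, let $\delta(x)$ be the first position at which the digits of $x$ and $r$ differ. For $x,y>r$,
\begin{equation}\label{eq:order}
\delta(x)>\delta(y)\quad\text{implies}\quad x<y,
\end{equation}
because $x$ and $y$ agree before position $j=\delta(y)$, and $\sigma_j(x)=\sigma_j(r)<\sigma_j(y)$. Give each $t$-subset $e$ of our $N$-set the colour
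\[
J(e)=\{\delta(x): x>r,\ e\subseteq C_x\}\subseteq\{1,\dots,s\}.
\]
By Theorem~\ref{thm:ramsey}, there is a subset $B=\{c_1<\dots<c_b\}$ whose $t$-subsets all have the same colour $J$.

Suppose that $J$ has $a$ elements $j_1>\dots>j_a$. For each row $u$ of $A$, extend $\{c_v:A(u,v)=1\}$ to a $t$-set $e_u\subseteq B$. Since $j_u\in J(e_u)$, the set $e_u$ occurs in some row $x_u>r$ with $\delta(x_u)=j_u$. By~\eqref{eq:order} we have $x_1<\dots<x_a$, so these rows and the columns in $B$ show that $M$ contains $A$, a contradiction.

Hence $|J|<a$, and the rows that agree with $r$ at all positions in $J$ form a class. Take any $t$-set $e\subseteq B$. A row $x>r$ in which $e$ occurs differs from $r$ at position $\delta(x)\in J$, so it lies outside this class. Thus $e$ is marked in $r$.
\end{proof}

If $d_r\geq N$, then each $t$-subset of $C_r$ lies in a proportion $\binom{N}{t}/\binom{d_r}{t}$ of the $N$-subsets of $C_r$, so Claim~\ref{claim} gives $h_r\geq\binom{d_r}{t}/\binom{N}{t}\geq (d_r/N)^t$. Therefore $d_r\leq N+Nh_r^{1/t}$ for every row $r$. By concavity and~\eqref{eq:marks},
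\[
w(M)=\sum_r d_r\leq Nn+Nn^{1-1/t}\Big(\sum_r h_r\Big)^{1/t}\leq Nn+N(2^sk^a)^{1/t}\,n^{2-1/t}.
\]
This is $O(n^{2-1/t+\eps})$, since $k^a\leq 2^an^{\eps}$ and neither $s$ nor $N$ depends on $n$.
\end{proof}

\begin{remark*}
The copy of $A$ in the proof of Claim~\ref{claim} lies below row $r$, and $B\subseteq C_r$. So Theorem~\ref{thm:main} remains true if one arbitrary row is added on top of $A$. Also, for an $m\times n$ matrix $M$, the same proof with $k=\lceil m^{1/s}\rceil$ gives $w(M)=O(m+nm^{1-1/t+\eps})$.
\end{remark*}

For Theorem~\ref{thm:partite} we follow~\cite{JJMM} in replacing Ramsey's theorem by the box theorem of Erd\H{o}s. It tolerates polynomially many colours, which lets us mark each $t$-set only a bounded number of times. A \emph{transversal} of $t$ disjoint sets is a $t$-set with one element in each of them.

\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{thm:box}
For all $t\geq 2$ and $\ell\geq 1$ there is $\gamma>0$ such that, for all large $d$, any family of at least $d^{t-\gamma}$ $t$-subsets of a $d$-set includes all transversals of some $t$ disjoint sets of size $\ell$.
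\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $A$ be of size $a\times b$, take $\gamma$ from Theorem~\ref{thm:box} with $\ell=tb$, and fix an integer $s>2a/\gamma$. Suppose that $n$ is large and $M$ avoids $A$. For a $t$-set $e\subseteq C_r$, let $D_j(r,e)$ be the set of digits $g>\sigma_j(r)$ such that $e$ occurs in a row whose digits begin with $\sigma_1(r),\dots,\sigma_{j-1}(r),g$. This time, mark $e$ in $r$ if $|D_j(r,e)|<a$ for all $j$, and again let $h_r$ count the $t$-sets marked in $r$.

If $e$ occurs in rows $r<r'$ that first differ at position $j$, then $D_j(r',e)$ is a subset of $D_j(r,e)$, and only the latter contains $\sigma_j(r')$. So for a fixed $e$, the vector $(|D_j(r,e)|)_{j=1}^s$ determines $r$. It follows that $\sum_r h_r\leq a^sn^t$.

We claim that $h_r\geq\frac12\binom{d_r}{t}$ whenever $d_r\geq\sqrt n$. If not, then by the pigeonhole principle there are a position $j$ and digits $g_1<\dots<g_a$ that all belong to $D_j(r,e)$ for at least $\binom{d_r}{t}/(2sk^a)$ of the $t$-sets $e\subseteq C_r$. As $k^a\leq 2^ad_r^{2a/s}$ and $n$ is large, this number is at least $d_r^{t-\gamma}$. These $t$-sets therefore include all transversals of some $t$ disjoint sets of size $tb$. Scan the columns from the left until $b$ members of one of these sets have been seen, call them $B_1$, discard that set and all scanned columns, and repeat. Each remaining set loses fewer than $b$ members per round, so we obtain $b$-subsets $B_1,\dots,B_t$ of distinct sets, each lying to the left of the next.

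Map the $i$-th column interval of $A$ into $B_i$, preserving the order. The $1$-entries in row $u$ of $A$ are then sent into a transversal $e_u$, and $e_u$ occurs in a row $x_u$ whose digits begin with $\sigma_1(r),\dots,\sigma_{j-1}(r),g_u$. Since $x_1<\dots<x_a$, the matrix $M$ contains $A$. This contradiction proves the claim.

As $\binom{d}{t}\geq(d/t)^t$ for $d\geq t$, every row satisfies $d_r\leq\sqrt n+t(2h_r)^{1/t}$. By concavity, $w(M)\leq n^{3/2}+t(2a^s)^{1/t}n^{2-1/t}$, which is $O(n^{2-1/t})$ because $t\geq2$.
\end{proof}

\end{document}
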